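\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Additive complements with few representations]{On additive complements of polynomial sequences with few representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cubes have an additive complement, of the smallest possible order of magnitude, for which every large $n$ has $O(\log\log n)$ representations. The same holds for all higher odd powers, for all polygonal numbers except the squares, and for every integer-valued polynomial whose derivative has no zero in $\Z_p$ for some prime $p$. Random complements give order $\log n$. For odd $k$-th powers we can also make the representation unique outside a set of upper density $O((\log k)/k)$. For an arbitrary polynomial, the bound $O(\log\log n)$ holds outside a union of residue classes of arbitrarily small density.
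\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\mathbb{Q}[y]$ be an integer-valued polynomial of degree $k\geq2$ with positive leading coefficient. For a set $B$ of non-negative integers, write
$$B(x):=\#(B\cap[0,x]),\qquad r(n)=r_{f,B}(n):=\#\{y\in\Z_{\geq0}\mid n-f(y)\in B\}.$$
We denote the ring of $p$-adic integers by $\Z_p$ and use the following terms.
\begin{itemize}
\item $B$ is an {\it additive complement} of $f$ if $r(n)\geq1$ for all large $n$.
\item A complement is {\it economical} if $B(x)\ll x^{1-1/k}$. Every complement satisfies the reverse inequality.
\item $f$ is {\it tame} if at least one of the following holds:
\begin{itemize}
\item[(a)] for some prime $p$, the derivative $f'$ has no zero in $\Z_p$;
\item[(b)] $f$ permutes $\Z/q\Z$ for all large primes $q$ in some reduced residue class.
\end{itemize}
\end{itemize}

When both sets may be chosen freely, additive complements can represent every large integer exactly once. This happens for all {\it almost perfect} complements, that is, those for which $A(x)B(x)-x$ does not tend to infinity. Continuing work of S\'ark\"ozy and Szemer\'edi \cite{SS}, van Doorn, Liu and Tang \cite{DLT} showed that infinite sets of this kind satisfy $\limsup A(x)B(x)/x\geq3/2$. We ask how close one can come to unique representation when one of the two sets is a prescribed polynomial sequence.

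Earlier work, going back to a problem of Erd\H{o}s \cite{Er} on the squares, concerns the size of $B$ and the average of $r(n)$. For $k$-th powers, Cilleruelo \cite{Ci} and Habsieger \cite{Ha} proved
\begin{equation}\label{eq:CH}
\liminf_{x\to\infty}\frac{B(x)}{x^{1-1/k}}\geq\frac{1}{\Gamma(2-1/k)\Gamma(1+1/k)}.
\end{equation}
The excess $\sum_{n\leq x}(r(n)-1)$ was bounded from below for the squares by Chen and Fang \cite{CF} and by Ding, Sun, Wang and Xia \cite{DSWX}. Ding, Krause, S\'andor, Sun and Zhang \cite{DKSSZ} showed that it is $\gg x^{1-1/k}$ for $k$-th powers. Hence the representation cannot be eventually unique.

We study the maximum of $r(n)$. For a set which is its own complement, this is the subject of the Erd\H{o}s--Tur\'an conjecture \cite{ET}. T\'afula \cite{Ta} recently obtained bounded representation functions for all primitive binary linear forms other than $x_1+x_2$. For polynomial sequences there are two standard constructions. A union of intervals $[N,N+CN^{1-1/k}]$ over dyadic $N$ is economical, but $r(n)$ reaches a power of $n$ at the right endpoints. A random set, as in \cite{Er}, gives $r(n)\asymp\log n$ and is too large by a logarithmic factor. We know of no earlier bound below $\log n$. Our main theorem reduces this bound exponentially, with a set of optimal order.

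\begin{theorem}\label{thm:main}
Every tame polynomial has an economical additive complement such that
$$r(n)\ll\log\log n\qquad(n\geq3).$$
Moreover, there is $c>0$ such that, uniformly for $x,\lambda\geq1$,
$$\#\{0\leq n\leq x\mid r(n)>\lambda\}\ll x\exp(-e^{c\lambda}).$$
\end{theorem}

If $k\geq3$ and $f'$ is irreducible over $\mathbb{Q}$, then (a) holds by the Frobenius density theorem. Thus almost all integer polynomials of a given degree $k\geq3$ are tame. A quadratic satisfies (a) exactly when its critical point is not an integer, which covers all polygonal numbers other than the squares. For odd $k$, the power $y^k$ satisfies (b) with $q\equiv2\pmod k$. In this case the complement can also be taken close to perfect.

\begin{theorem}\label{thm:odd}
Let $k\geq3$ be odd, and let $A$ be the set of non-negative $k$-th powers. The set $B$ in Theorem \ref{thm:main} can be chosen so that
$$\limsup_{x\to\infty}\frac{A(x)B(x)}{x}\leq1+O\Big(\frac{\log k}{k}\Big),$$
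with an absolute implied constant. In particular, $r(n)=1$ outside a set of upper density $O((\log k)/k)$.
\end{theorem}

This matches \eqref{eq:CH} as $k\to\infty$. The squares are not tame, and for them we fall short of a bound valid for all $n$. The following weaker statement holds for every $f$.

\begin{theorem}\label{thm:all}
Every $f$ has an economical additive complement with the following property. For each $\varepsilon>0$ there is a finite union $E$ of residue classes, of density less than $\varepsilon$, such that $r(n)\ll_\varepsilon\log\log n$ for all $n\geq3$ outside $E$.
\end{theorem}

At each scale we use the multiples of a modulus for which boundedly many translates of the given set meet all residue classes. This device comes from the theory of exact complements of very sparse sets; see Danzer \cite{Da} and Ruzsa \cite{Ru}. It gives $O(1)$ representations per scale, but about $\log n$ scales can contribute to $n$. We choose the moduli so that long runs of them share a large divisor. A whole run then contributes $O(1)$ representations, and $O(\log\log n)$ runs account for all scales.

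The theorems are proved in Section \ref{sec:proof}. Section \ref{sec:example} gives an explicit complement of the triangular numbers, for which $\log\log n$ is the exact maximal order.

\section{Preliminary Lemmas}

Unless stated otherwise, implied constants may depend on $f$ and on the fixed parameters of the construction.

\begin{definition}
Let $\rho>1$. A sequence $\{m_j\}_{j\geq0}$ of positive integers is a \emph{ladder of ratio $\rho$} if $m_j\asymp\rho^j$ and
\begin{equation}\label{eq:ladder}
\gcd(m_a,m_{a+1},\ldots,m_{a+2^s-1})\gg\rho^a
\end{equation}
uniformly for all integers $a,s\geq0$ with $2^s\mid a$.
\end{definition}

Fix a ladder, a finite set $T\subset\Z$ and a constant $L\geq1$. We consider sets of the form
\begin{equation}\label{eq:B}
B=\bigcup_{j\geq0}B_j,\qquad B_j\subseteq(T+m_j\Z)\cap[L^{-1}\rho^{kj},L\rho^{kj}].
\end{equation}
Since $\#B_j\ll\rho^{(k-1)j}$, every such set satisfies $B(x)\ll x^{1-1/k}$.

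Call a set $\mathcal N$ of non-negative integers {\it regular} if there is $C_0$ with the following property. Whenever $n\in\mathcal N$, $t\in T$ and $d$ is a positive divisor of some $m_j$, the congruence
$$f(y)\equiv n-t\pmod d$$
has at most $C_0$ solutions among any $d$ consecutive integers. The first lemma is the heart of the argument.

\begin{lemma}\label{lm:count}
Let $B$ satisfy \eqref{eq:B}, and let $\mathcal N$ be regular. Then $r(n)\ll\log\log n$ for all $n\geq3$ in $\mathcal N$. Also, for some $c>0$ and all $x,\lambda\geq1$,
\begin{equation}\label{eq:tail}
\#\{n\in\mathcal N\cap[0,x]\mid r(n)>\lambda\}\ll x\exp(-e^{c\lambda}).
\end{equation}
\end{lemma}

\begin{proof}
Finitely many values of $n$ affect only the constants. Let $n\in\mathcal N$ be large, and define $J$ by
$$\rho^{kJ}\leq n<\rho^{k(J+1)}.$$
Say that $y\geq0$ has {\it level} $j$ if $n-f(y)\in B_j$. It may have several levels. Any $y$ of level $j$ satisfies $y\ll\rho^J$ and $j\leq J+O(1)$.

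For $D\geq0$, put
$$I(D):=\{y\in\Z_{\geq0}\mid 0\leq n-f(y)\leq L\rho^{k(J-D)}\}.$$
We claim that
\begin{equation}\label{eq:diam}
|y-y'|\ll\rho^{J-kD}\qquad(y,y'\in I(D)).
\end{equation}
If $L\rho^{-kD}\geq1/2$, this follows from $y,y'\ll\rho^J$. Otherwise $f(y),f(y')\in[n/2,n]$, so $y,y'\asymp\rho^J$. Then $f'\gg\rho^{(k-1)J}$ between $y$ and $y'$, and the mean value theorem gives \eqref{eq:diam}.

There are $O(1)$ possible levels $j\geq J-1$. Each has $m_j\gg\rho^J$, so by regularity they contribute $O(1)$ values of $y$ in total.

Now fix $s\geq0$ and consider the levels $j\geq0$ with
\begin{equation}\label{eq:range}
2^{s+1}\leq J-j<2^{s+2}.
\end{equation}
Such a level lies in the block $[a,a+2^s)$, where $a=2^s\lfloor j/2^s\rfloor$. Since
$$2^{s+1}\leq J-a<5\cdot2^s,$$
at most three blocks occur. Fix one of them and set $D=J-a-2^s$. Then $D\geq(J-a)/2$, and $k\geq2$ gives
$$J-kD\leq a.$$
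Every $y$ with a level in this block belongs to $I(D)$. By \eqref{eq:diam}, all these $y$ lie in one interval of length $O(\rho^a)$. On the other hand, each of them satisfies $f(y)\equiv n-t\pmod d$ for some $t\in T$, where
$$d=\gcd(m_a,\ldots,m_{a+2^s-1})\gg\rho^a.$$
By regularity there are $O(1)$ such $y$. Hence all the levels in \eqref{eq:range} together contribute $O(1)$ values, uniformly in $s$.

Summing over $s<S$, we find a constant $C_1$ such that, for every integer $S\geq0$,
\begin{equation}\label{eq:levels}
\#\{y\mid y\text{ has a level }j>J-2^{S+1}\}\leq C_1(S+1).
\end{equation}
Taking the least $S$ with $2^{S+1}>J$ gives $r(n)\ll\log J\ll\log\log n$.

For \eqref{eq:tail} we may assume $\lambda\geq C_1$. Put $S=\lfloor\lambda/C_1\rfloor-1$. If $r(n)>\lambda$, then \eqref{eq:levels} shows that $n=f(y)+b$ with $b\in B_j$ for some $j\leq J-2^{S+1}$. For a given $J$, the number of such $n$ is
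$$\ll\rho^J\sum_{0\leq j\leq J-2^{S+1}}\rho^{(k-1)j}\ll\rho^{kJ-(k-1)2^{S+1}}.$$
Sum over $J$ with $\rho^{kJ}\leq x$. As $2^{S+1}\geq2^{\lambda/C_1-1}$, we obtain \eqref{eq:tail}.
\end{proof}

The next lemma turns a covering of the residue classes into a covering of the large integers.

\begin{lemma}\label{lm:cover}
Suppose that there is $C$ such that, for all $j\geq0$ and $n\in\Z$, one can find $t\in T$ and an integer $0\leq y\leq Cm_j$ with $f(y)+t\equiv n\pmod{m_j}$. Then, for a suitable $L$, some additive complement of $f$ has the form \eqref{eq:B}.
\end{lemma}

\begin{proof}
Choose $C_2$ such that $|f(y)|\leq C_2\rho^{kj}$ whenever $0\leq y\leq Cm_j$. Put $L=(C_2+1)\rho^k+C_2$ and
$$B_j=(T+m_j\Z)\cap[\rho^{kj},L\rho^{kj}].$$
For large $n$, take $j$ with $(C_2+1)\rho^{kj}\leq n<(C_2+1)\rho^{k(j+1)}$. With $y$ as in the hypothesis, we have $n-f(y)\in B_j$.
\end{proof}

The powers of a prime form a ladder. For $y^k$ they are unsuitable, since $y^k\equiv0\pmod{p^j}$ has too many solutions, so we also need squarefree moduli. These cannot form a divisibility chain of exponential growth. This is why \eqref{eq:ladder} is required only for aligned blocks.

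\begin{lemma}\label{lm:squarefree}
Let $\mathcal P$ consist of all sufficiently large primes in a reduced residue class. Let $\rho>1$ and $0<\eta\leq1$. There are $\Lambda>0$ and a ladder $\{m_j\}$ of ratio $\rho$ such that every $m_j$ is a product of distinct primes of $\mathcal P$, and
\begin{equation}\label{eq:size}
\Lambda\rho^j\leq m_j\leq(1+\eta)\Lambda\rho^j.
\end{equation}
\end{lemma}

\begin{proof}
We use the prime number theorem for arithmetic progressions with error $O(z/\log^2z)$. It gives a constant $C$ such that $[z,z+Cz/\log z]$ contains at least two primes of $\mathcal P$ for all large $z$. Hence, for $s_0$ large and every $s\geq s_0$, we can choose $\ell_s\in\mathcal P$ with
$$\rho^{2^s}\leq\ell_s\leq\rho^{2^s}\big(1+O(2^{-s})\big).$$
After enlarging $s_0$, we have $\ell_{s+1}>2\ell_s$ and $\prod_{s\geq s_0}\ell_s\rho^{-2^s}\leq1+\eta/3$.

Take $\Lambda$ large. For $0\leq i<2^{s_0}$, the interval $[\Lambda\rho^i,(1+\eta/3)\Lambda\rho^i]$ contains at least two primes of $\mathcal P$ and at most one $\ell_s$. Choose in it a prime $u_i\in\mathcal P$ different from all the $\ell_s$. Write
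$$j=i+\sum_{s\geq s_0}\epsilon_s2^s,\qquad0\leq i<2^{s_0},\quad\epsilon_s\in\{0,1\},$$
and define
$$m_j:=u_i\prod_{s\geq s_0}\ell_s^{\epsilon_s}.$$
This number is squarefree and satisfies \eqref{eq:size}.

If $2^s\mid a$, all integers in $[a,a+2^s)$ have the same binary digits as $a$ in positions $\geq s$, and the lower digits of $a$ vanish. The corresponding $m_j$ are therefore all divisible by the product of those $\ell_\sigma$, $\sigma\geq s_0$, for which digit $\sigma$ of $a$ equals $1$. This product is at least $\rho^{a-2^{s_0}}$, which proves \eqref{eq:ladder}.
\end{proof}

Finally, fix a prime $p$ and let $v$ be the $p$-adic valuation. Since $\Z$ is dense in $\Z_p$, we have $f(\Z_p)\subseteq\Z_p$. Let
$$\mathcal C:=\{f(\xi)\mid\xi\in\Z_p,\ f'(\xi)=0\}$$
be the set of critical values. It has at most $k-1$ elements.

\begin{lemma}\label{lm:padic}
$(i)$. There are a finite set $T\subset\Z$ and an integer $e\geq0$ such that, for all $n\in\Z$ and $j\geq0$, we have $f(y)+t\equiv n\pmod{p^j}$ for some $t\in T$ and some integer $0\leq y<p^{j+e}$.

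$(ii)$. Fix $l\geq0$. For every integer $z\notin\mathcal C+p^l\Z_p$ and every $j\geq0$, the congruence $f(y)\equiv z\pmod{p^j}$ has $O_l(1)$ solutions among any $p^j$ consecutive integers.
\end{lemma}

\begin{proof}
Choose $e\geq0$ such that $p^ef$ has coefficients in $\Z_p$.

$(i)$. By Hensel's lemma at a point where $f'\neq0$, the set $f(\Z_p)$ contains a coset of $p^u\Z_p$ for some $u\geq0$. Let $T=\{0,1,\ldots,p^u-1\}$. Every integer $n$ is then $f(\xi)+t$ with $\xi\in\Z_p$ and $t\in T$. Take $0\leq y<p^{j+e}$ with $y\equiv\xi\pmod{p^{j+e}}$. Then $f(y)\equiv f(\xi)\pmod{p^j}$.

$(ii)$. We may assume $j\geq l$. Every solution then lies in the compact set
$$\{\xi\in\Z_p\mid f(\xi)\notin\mathcal C+p^l\Z_p\},$$
on which $f'$ has no zero. So there is an integer $w=w(l)\geq0$ with $v(f'(y))\leq w$ for every solution $y$.

Let $y\neq y'$ be solutions which are congruent modulo $p^{w+e+1}$. Taylor's formula gives
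$$f(y')-f(y)=(y'-y)\big(f'(y)+(y'-y)g\big),\qquad p^eg\in\Z_p.$$
The second factor has valuation $v(f'(y))\leq w$, whence $v(y'-y)\geq j-w$. Among $p^j$ consecutive integers, each class modulo $p^{w+e+1}$ therefore contains at most $p^w$ solutions. The total is at most $p^{2w+e+1}$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Prime power moduli}\

Fix a prime $p$. Take the ladder $m_j=p^j$ and the set $T$ of Lemma \ref{lm:padic}$(i)$. Lemma \ref{lm:cover} gives an economical complement $B$ of the form \eqref{eq:B}. For $l\geq0$, let
$$E_l:=\Z\cap(T+\mathcal C+p^l\Z_p).$$
This is a union of at most $(k-1)\#T$ residue classes modulo $p^l$. By Lemma \ref{lm:padic}$(ii)$, the set $\Z_{\geq0}\setminus E_l$ is regular, so Lemma \ref{lm:count} applies to it.

Neither $B$ nor $T$ depends on $l$. Taking $l$ large proves Theorem \ref{thm:all}.

If $f$ satisfies (a), use the prime given there. Then $\mathcal C$ and $E_l$ are empty, and Lemma \ref{lm:count} proves Theorem \ref{thm:main} in this case.

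\subsection{Squarefree moduli}\

Suppose that $f$ satisfies (b). Let $\mathcal P$ consist of the primes in the given class beyond a suitable bound, so that each $q\in\mathcal P$ is coprime to the denominators of $f$ and $f$ permutes $\Z/q\Z$. Take a ladder from Lemma \ref{lm:squarefree}, and let $T=\{0\}$.

By the Chinese remainder theorem, $f$ permutes $\Z/d\Z$ for every divisor $d$ of every $m_j$. Thus the hypothesis of Lemma \ref{lm:cover} holds, and $\Z_{\geq0}$ is regular with $C_0=1$. Lemmas \ref{lm:cover} and \ref{lm:count} complete the proof of Theorem \ref{thm:main}.

\subsection{Odd powers}\

Let $f(y)=y^k$ with $k\geq3$ odd. If $q\equiv2\pmod k$ is prime, then $\gcd(k,q-1)=1$, so $f$ permutes $\Z/q\Z$. Apply Lemma \ref{lm:squarefree} to these primes with $\rho=2^{1/k}$ and $\eta=1/(2k)$. Define
$$N_j:=2k\Lambda^k2^j,\qquad I_j:=\Big[\Big(1-\frac1k\Big)N_j,\ 2N_j\Big],\qquad B:=\bigcup_{j\geq0}(m_j\Z\cap I_j).$$
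Since $(1+\eta)^k\leq2$, it follows from \eqref{eq:size} that
\begin{equation}\label{eq:mk}
\frac{N_j}{2k}\leq m_j^k\leq\frac{N_j}{k}.
\end{equation}

Let $N_j\leq n\leq2N_j=N_{j+1}$. There is $0\leq y<m_j$ with $y^k\equiv n\pmod{m_j}$, and \eqref{eq:mk} shows that $n-y^k\in I_j$. Hence $B$ is an additive complement. It has the form \eqref{eq:B} with $T=\{0\}$, and $\Z_{\geq0}$ is regular as before. So $B$ satisfies the conclusions of Theorem \ref{thm:main}.

For $z\in I_j$, the lower bound in \eqref{eq:mk} gives $1/m_j\leq(4k/z)^{1/k}$. Split $I_j$ into $[N_j,N_{j+1}]$ and an interval of length $N_j/k$. Then
\begin{align*}
B(x)&\leq(4k)^{1/k}\sum_{j\geq0}\int_{I_j\cap[0,x]}z^{-1/k}\,\mathrm dz+O_k(\log x)\\
&\leq(4k)^{1/k}\Big(\int_0^xz^{-1/k}\,\mathrm dz+\sum_{N_j\leq2x}\frac{N_j}{k}\Big(\frac{N_j}{2}\Big)^{-1/k}\Big)+O_k(\log x)\\
&=(4k)^{1/k}\Big(1+O\Big(\frac1k\Big)\Big)x^{1-1/k}+O_k(\log x),
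\end{align*}
where the constant in $O(1/k)$ is absolute. As $A(x)=x^{1/k}+O(1)$, this gives the bound on $A(x)B(x)/x$. The last assertion of Theorem \ref{thm:odd} follows because $r(n)\geq1$ for large $n$ and $\sum_{n\leq x}r(n)\leq A(x)B(x)$.

\section{The triangular numbers}\label{sec:example}

For the triangular numbers the complement has a simple description, and we can determine the maximal order of $r(n)$. In particular, the bound $O(\log\log n)$ in Lemma \ref{lm:count} cannot be improved.

\begin{theorem}
Let $f(y)=y(y+1)/2$ and
$$B=\{u2^j\mid u,j\in\Z_{\geq0},\ u\leq2^{j+1}\}.$$
Then $r(n)\geq1$ for every $n\geq0$, and
$$0<\limsup_{n\to\infty}\frac{r(n)}{\log\log n}<\infty.$$
\end{theorem}

\begin{proof}
We have
\begin{equation}\label{eq:tri}
f(y')-f(y)=\frac{(y'-y)(y'+y+1)}{2}.
\end{equation}
If $0\leq y<y'<2^j$, one factor in the numerator is odd and the other is positive and less than $2^{j+1}$. So $f(0),\ldots,f(2^j-1)$ is a complete residue system modulo $2^j$.

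Given $n$, let $j\geq0$ be least with $n\leq2\cdot4^j$. If $j=0$, then $n\in B$. Otherwise choose $0\leq y<2^j$ with $f(y)\equiv n\pmod{2^j}$. Then $f(y)<4^j/2<n$, and $n-f(y)\in B$.

Let $b\in B$ be positive, and let $j\geq0$ be least with $b\leq2\cdot4^j$. Then $2^j\mid b$ and $b>4^j/2$. Hence $B\setminus\{0\}$ has the form \eqref{eq:B} with $m_j=2^j$ and $T=\{0\}$. The derivative $y+1/2$ has no zero in $\Z_2$, so Lemmas \ref{lm:padic} and \ref{lm:count} give the upper bound.

For the lower bound, fix $s\geq2$ and put
$$J=2\cdot3^s,\qquad j_i=J-3^i,\qquad y_i=2^J-\sum_{l=i+1}^s2^{j_l+1}\qquad(1\leq i\leq s).$$
Then $0<y_1<\cdots<y_s=2^J$. Since $y_i\equiv y_1\pmod{2^{j_i+1}}$, formula \eqref{eq:tri} gives $f(y_i)\equiv f(y_1)\pmod{2^{j_i}}$. For $i<s$ we also have
$$0<f(y_s)-f(y_i)\leq2^J(y_s-y_i)\leq2^{J+j_{i+1}+2}\leq4^{j_i},$$
because $3^{i+1}\geq2\cdot3^i+2$.

Choose $n\equiv f(y_1)\pmod{2^{j_1}}$ with $f(y_s)\leq n<f(y_s)+2^{j_1}$. As $2^{j_1}\leq2^J\leq4^{j_i}$, each difference $n-f(y_i)$ is a multiple of $2^{j_i}$ in $[0,2\cdot4^{j_i}]$, and so belongs to $B$. Thus $r(n)\geq s$, while $n\leq4^J$ gives $\log\log n\ll s$.
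\end{proof}

\section{Remarks}

\subsection{The squares}\

The exceptional classes in Theorem \ref{thm:all} cannot be removed for the squares by a different choice of moduli in Lemmas \ref{lm:count} and \ref{lm:cover}. Suppose that $\#T$ is bounded and that the translates of the squares by $T$ cover $\Z/m\Z$. If $q$ is a prime that is large in terms of $\#T$, Weil's bound for character sums gives an $n$ such that $n-t$ is a non-residue modulo $q$ for every $t\in T$. So the prime factors of $m$ are bounded, and $m=ab^2$ with $a$ bounded. The multiples of $ab$ then give $b\gg\sqrt m$ solutions of $y^2\equiv0\pmod m$, and $\Z_{\geq0}$ is not regular.

\begin{question}
Do the squares have an additive complement with $r(n)=o(\log n)$?
\end{question}

\subsection{Bounded representation functions}\

The tail estimate in Theorem \ref{thm:main} implies that
$$\sum_{0\leq n\leq x}e^{\theta r(n)}\ll_\theta x$$
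for every fixed $\theta>0$. For a tame polynomial, therefore, unboundedness of $r(n)$ for all complements cannot be proved by showing that a fixed moment diverges, even an exponential one. The lower bound of Section \ref{sec:example} concerns one particular complement, and we have no such bound for arbitrary ones.

\begin{question}
Does some polynomial of degree at least $2$ have an additive complement with bounded $r(n)$? If not, does every complement satisfy $\limsup_{n\to\infty}r(n)/\log\log n>0$?
\end{question}

\begin{thebibliography}{99}

\bibitem{CF} Y.-G. Chen and J.-H. Fang, \emph{Additive complements of the squares}, J. Number Theory \textbf{180} (2017), 410--422.

\bibitem{Ci} J. Cilleruelo, \emph{The additive completion of $k$th-powers}, J. Number Theory \textbf{44} (1993), 237--243.

\bibitem{Da} L. Danzer, \emph{\"Uber eine Frage von G. Hanani aus der additiven Zahlentheorie}, J. Reine Angew. Math. \textbf{214/215} (1964), 392--394.

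\bibitem{DKSSZ} Y. Ding, B. Krause, C. S\'andor, Y.-C. Sun and Z. Zhang, \emph{Cross representations of additive complements of $r$-th powers}, arXiv:2512.15407.

\bibitem{DSWX} Y. Ding, Y.-C. Sun, L.-Y. Wang and Y. Xia, \emph{A note on additive complements of the squares}, arXiv:2211.16810.

\bibitem{DLT} W. van Doorn, B. Liu and Q. Tang, \emph{On almost perfect additive complements}, arXiv:2610.35027.

\bibitem{Er} P. Erd\H{o}s, \emph{Problems and results in additive number theory}, Colloque sur la Th\'eorie des Nombres (Bruxelles, 1955), 1956, 127--137.

\bibitem{ET} P. Erd\H{o}s and P. Tur\'an, \emph{On a problem of Sidon in additive number theory, and on some related problems}, J. London Math. Soc. \textbf{16} (1941), 212--215.

\bibitem{Ha} L. Habsieger, \emph{On the additive completion of polynomial sets}, J. Number Theory \textbf{51} (1995), 130--135.

\bibitem{Ru} I. Z. Ruzsa, \emph{Additive completion of lacunary sequences}, Combinatorica \textbf{21} (2001), 279--291.

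\bibitem{SS} A. S\'ark\"ozy and E. Szemer\'edi, \emph{On a problem in additive number theory}, Acta Math. Hungar. \textbf{64} (1994), 237--245.

\bibitem{Ta} C. T\'afula, \emph{Bounded asymptotic bases for linear forms}, arXiv:2609.11848.

\end{thebibliography}

\end{document}
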